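\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
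\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ov}{\overline}

\title{Linear groups with a proper subgroup having the same vector orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime, $V$ a finite vector space over $\GF(p)$, and $H<G\le\GL(V)$ groups with the same orbits on $V$. For $G$ primitive we prove that, with finitely many exceptions over all primes and dimensions, either $G$ and $H$ have the same solvable residual or they belong to one of three families built from classical groups. For $G$ completely reducible we determine the large non-abelian chief factors which $H$ can fail to cover. We apply this to the $2$-closures of primitive affine permutation groups.
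\end{abstract}

\maketitle

\section{Introduction}

How much of a linear group can be recovered from the partition of the vectors into its orbits? Parker and Rodrigues \cite{PR} gave a name to the situation in which something is lost.

\begin{definition}
Let $p$ be a prime, $V$ a finite vector space over $\GF(p)$ and $H<G\le \GL(V)$. The triple $(G,H,V)$ is \emph{immutable} if $vG=vH$ for all $v\in V$.
\end{definition}

They determined the immutable triples in which $p=2$ and $G$ is quasisimple. Before that, Huppert and Hering had found the groups which are transitive on the non-zero vectors (see \cite{Hering} and \cite[Appendix 1]{L87}), and Liebeck \cite{L96} had studied the groups with the orbit sizes of an orthogonal or unitary group. In this paper the prime is arbitrary and nothing is assumed about the abstract structure of $G$.

The general question belongs to the theory of permutation groups. The \emph{$2$-closure} $X^{(2)}$ of a permutation group $X$ is the largest group with the same orbits as $X$ on ordered pairs, and $(G,H,V)$ is immutable exactly when $V{:}H<V{:}G\le (V{:}H)^{(2)}$. Liebeck, Praeger and Saxl \cite{LPS88} and Praeger and Saxl \cite{PS} decided when a primitive group and its $2$-closure have different socles. For an almost simple group this determines the $2$-closure up to a solvable quotient, but for an affine group the socle says nothing about the point stabiliser. Much is known about $k$-closures with $k\ge 3$ \cite{OPVV,PSV}, about the Aschbacher classes of closures \cite{XGLP}, and about groups of rank $3$ \cite{Skresanov}. We know of no earlier result which determines the $2$-closure of a general affine group with linearly primitive point stabiliser up to a solvable quotient.

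We write $G^\infty$ for the solvable residual of $G$, the last term of its derived series. A linear group is \emph{primitive} if it is irreducible and preserves no non-trivial direct sum decomposition.

\begin{maintheorem}\label{A}
There is an absolute constant $c$ with the following property. Suppose that $(G,H,V)$ is immutable, $G$ is primitive and $|V|>c$. Then either $G^\infty=H^\infty$ or one of the following holds, where $q$ is a power of $p$.
\begin{enumerate}
\item $(G^\infty,H^\infty,V)$ is one of the triples $(L,D,W)$ in Table~\ref{main}.
\item $V=Y\otimes_{\GF(q)}U$ with $\dim Y\in\{2,3\}$ and $\dim U\ge2$, $H$ normalises a Singer cycle of $\GL(Y)$, and $G^\infty=\SL(Y)\circ H^\infty$. Furthermore, either $H^\infty$ is $\SL(U)$ or $\Sp(U)$, or $\dim Y=2$, $\dim U=6$, $q$ is even and $H^\infty=\G_2(q)$.
\item $H$ contains a quasisimple classical group $L\trianglelefteq G$ defined over $\GF(q)$, where $q\le c$, $|G:L|\le c$ and $V|_L$ is a direct sum of at most $c$ natural modules.
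\end{enumerate}
\end{maintheorem}

\begin{table}[h]
\begin{tabular}{lll}
\hline
$L$&$D<L$&$W$\\
\hline
$\SL_n(q)$, $n\ge2$&$1$, $\SL_{n/b}(q^b)$, $\Sp_{n/b}(q^b)$, $\G_2(q^{n/6})$ ($q$ even)&natural\\
$\Sp_n(q)$, $n\ge4$&$\Sp_{n/b}(q^b)$, $\G_2(q^{n/6})$ ($q$ even)&natural\\
$\Omega^\epsilon_{2m}(q)$, $m\ge3$, $\epsilon1=(-1)^m$&$\SU_m(q)$&natural\\
$\Omega_7(q)$, $q$ odd&$\G_2(q)$&natural\\
$\Omega_8^+(q)$&$\Spin_7(q)$&natural\\
$\Spin_7(q)$&$\SU_4(q)$&spin\\
\hline
\end{tabular}\vspace{3mm}
\caption{The classical triples. If $D\neq1$, then $D$ is irreducible on $W$.}\label{main}
\end{table}

\begin{remark}
All the possibilities in (i) and (ii) occur (Lemma~\ref{examples}). If $p>c$, then $|V|>c$ and (iii) is void, so the list is complete without exception. Case (iii) also occurs infinitely often: take $G=\SL_4(2)\times\SL_m(2)$ and $H=\Alt(7)\times \SL_m(2)$, $m\ge5$, acting on the tensor product. Both groups have the sets of tensors of a given rank as their orbits, because $\Alt(7)$ is transitive on the subspaces of $\GF(2)^4$ of each dimension.

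We have not computed $c$, and we list neither the triples with $|V|\le c$ nor the bounded quotients $G/L$ in (iii). In particular, we do not recover the two examples involving $\Alt(9)$ in \cite{PR}. They show that some bound on $|V|$ is needed.
\end{remark}

For many groups nothing at all is lost. The next statement covers, for instance, all solvable primitive groups.

\begin{corollary}\label{exact}
Suppose that $(G,H,V)$ is immutable, $H$ is primitive and $|V|>c$. Then either $H\le\GammaL_1(|V|)$, or $H$ has a component which is a cover of an alternating group or of a group of Lie type in characteristic $p$.
\end{corollary}

\begin{corollary}\label{closure}
Let $X=V{:}H$ be a primitive affine permutation group of degree greater than $c$ which is not $2$-transitive and preserves no non-trivial product decomposition. Then $X^{(2)}=V{:}G$, where either $G^\infty=H^\infty$ or $(G,H,V)$ is as in Theorem~\ref{A} (i), (ii) or (iii). Moreover $X^{(2)}=X$ unless $H$ satisfies the conclusion of Corollary~\ref{exact}.
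\end{corollary}

Our second theorem removes the assumption of primitivity, and so applies to the point stabiliser of every primitive affine group. Recall that $H$ \emph{covers} a chief factor $X/X_0$ of $G$ if $X\le HX_0$. We write $S^W$ for the group induced by $S$ on $W$.

\begin{maintheorem}\label{B}
There is an absolute constant $c$ with the following property. Suppose that $(G,H,V)$ is immutable and $G$ is completely reducible. Let $X/X_0$ be a non-abelian chief factor of $G$ whose simple direct factors have order greater than $c$. Then either $H$ covers $X/X_0$, or $G$ has a component $S$ such that
\begin{enumerate}
\item $SX_0/X_0$ is a simple direct factor of $X/X_0$; and
\item for every non-trivial irreducible $\GF(p)S$-submodule $W$ of $V$, the triple $(S^W,((H\cap S)^\infty)^W,W)$ appears in Table~\ref{main}.
\end{enumerate}
\end{maintheorem}

Thus $H$ covers every chief factor whose simple direct factors are large and are alternating, exceptional, or of Lie type in characteristic other than $p$.

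\begin{example}
Complete reducibility is needed. Let $T\le\GL_n(p)$ be any non-abelian simple group, let $G$ consist of all the matrices $\left(\begin{smallmatrix}x&0\\ *&y\end{smallmatrix}\right)$ with $x,y\in T$, and let $H$ consist of those with $x=y$. Then $(G,H,\GF(p)^{2n})$ is immutable, and $H$ fails to cover a chief factor isomorphic to $T$.
\end{example}

The paper is organised as follows. Section~\ref{sec:imm} collects elementary lemmas. In Section~\ref{sec:prim} we split the module of a primitive group into tensor factors and show that most factors carry a regular orbit. The eigenspace counting used there is a standard method \cite{FOS,HLS,Lee,LS02}; we need it for semilinear groups acting on $1$-spaces. Section~\ref{sec:fact} records what we require about factorisations.

Section~\ref{sec:simple} treats a single component. We take from \cite{PR} the idea of applying \cite{LPS90} to the stabiliser of a high weight vector, and that of looking for a second vector in the fixed space of a unipotent radical. We attach a parabolic subgroup canonically to \emph{every} vector, so that only factorisations with a parabolic factor are needed and all characteristics are handled together.

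Theorem~\ref{B} is proved in Section~\ref{sec:B}. The main step, Proposition~\ref{thinvector}, finds for any completely reducible group one vector whose stabiliser is small in all the quotients isomorphic to a given large simple group. Sections~\ref{sec:A1} and \ref{sec:A2} prove Theorem~\ref{A} and its corollaries. We use the classification of finite simple groups, but no computer calculation.

Logarithms are to base $2$, $V^\#=V\setminus\{0\}$, and $\PP(W)$ is the set of $1$-spaces, or \emph{points}, of $W$. All implied constants are absolute, and in particular independent of $p$. A quantity is \emph{bounded} if it is at most an absolute constant. A statement about \emph{large} groups or numbers is asserted above some absolute threshold, the thresholds being chosen in the order in which the statements are proved.

\section{Immutability}\label{sec:imm}

If $G$ acts on $\Delta$ and $H\le G$, we write $H\sim G$ on $\Delta$ when the two groups have the same orbits. This says that $G=G_\delta H$ for all $\delta\in\Delta$, or equivalently that every $H$-invariant subset is $G$-invariant. We use the following consequences without comment. The relation passes to groups between $H$ and $G$, to invariant subsets of $\Delta$ and to equivariant images of these. If $G^\Delta$ has a regular orbit, then $H^\Delta=G^\Delta$. If $H\sim G$ on a module, then all groups between $H$ and $G$ have the same submodules.

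For transitive groups the first lemma is in \cite{PSch}.

\begin{lemma}\label{product}
Suppose that $G$ acts on a disjoint union of non-empty sets $\Delta_1,\dots,\Delta_t$, permuting these sets, and that $H\sim G$ on $\Delta_1\times\dots\times\Delta_t$. If $S\le G$ stabilises every $\Delta_i$, then each orbit of $N_H(\Delta_1)$ on $\Delta_1$ is $S$-invariant.
\end{lemma}

\begin{proof}
Let $O$ be such an orbit, so that $OH\cap\Delta_1=O$. Consider the tuples whose $i$th entry lies in $OH$ whenever $\Delta_i$ is an $H$-translate of $\Delta_1$. They form an $H$-invariant set, which is therefore $S$-invariant. Its projection to $\Delta_1$ is $O$.
\end{proof}

An \emph{atom} of $G$ is a perfect subnormal subgroup $S$ with a unique maximal normal subgroup $R$; its \emph{head} is $S/R$. Components are atoms. If $X_0\trianglelefteq G$ and $X_1/X_0$ is a non-abelian simple subnormal subgroup of $G/X_0$, then a subnormal subgroup $S$ minimal subject to $SX_0=X_1$ is an atom. We say that $H$ \emph{induces} the atom $S$ if $N_H(S)$ induces every inner automorphism of its head. The next lemma goes back to Wielandt \cite{Wielandt}.

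\begin{lemma}\label{atom}
Let $S$ be an atom of $G$, $C\trianglelefteq G$ and $S\not\le C$. Then $S$ is the only atom $S_1$ with $S_1C=SC$, and $N_G(SC)=N_G(S)$. Furthermore, $C$ centralises the head of $S$, and $H$ induces $S$ if and only if $HC/C$ induces the atom $SC/C$.
\end{lemma}

\begin{proof}
As $S\cap C\le R$, there is a natural epimorphism $\pi:SC\to S/R$. We claim that a subnormal subgroup $J$ of $SC$ with $\pi(J)\ne1$ contains $S$. By induction along a subnormal series we may assume that $S$ normalises $J$. A sufficiently long commutator $[J,S,\dots,S]$ then lies in $J\cap S$ and maps onto $S/R$. So the normal subgroup $J\cap S$ of $S$ is not in $R$, and the claim follows. This gives the uniqueness of $S$, and hence $N_G(SC)=N_G(S)$. In particular $[S,C]\le S\cap C\le R$, and the last assertion follows.
\end{proof}

We quote two results. Part (i) of the first is from \cite{CNS}, and part (ii) follows from \cite{LW} and the classification of $6$-transitive groups.

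\begin{lemma}\label{subsets}
Let $X\le\Sym(m)$ with $m$ large and $\Alt(m)\not\le X$.
\begin{enumerate}
\item If $X$ is primitive, then some subset has trivial setwise stabiliser in $X$.
\item If $6\le j\le m/2$, then $X$ is intransitive on the $j$-subsets.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{hering}
Let $W$ be a vector space over a finite field $\K$ of characteristic $p$, with $|W|$ large, and let $X\le\GammaL(W)$ be transitive on $W^\#$. Then $X$ normalises a field $\F$ with $\K\le\F\le\End_{\GF(p)}(W)$ such that, with $e=\dim_\F W$, either $e=1$, or $X^\infty$ is $\SL_e(\F)$ or $\Sp_e(\F)$, or $e=6$, $p=2$ and $X^\infty=\G_2(\F)$.
\end{lemma}

\begin{proof}
Apart from the inclusion $\K\le\F$, this is Hering's theorem \cite[Appendix 1]{L87}. The inclusion holds because $\K$ commutes with a subgroup whose centraliser in $\End_{\GF(p)}(W)$ is $\F$. If $e>1$ take $X^\infty$. If $e=1$ take the group of $\K$-linear elements of $X\cap\F^\times$, which has order at least $(|\F|-1)/\log^2|\F|>|\F|^{1/2}$.
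\end{proof}

\section{Primitive groups}\label{sec:prim}

Let $G\le\GL(V)$ be primitive and let $\K$ be maximal among the subfields of $\End(V)$ normalised by $G$. Replacing $G$ and $H$ by $G\K^\times$ and $H\K^\times$ preserves the relation $H\sim G$. It changes neither $G^\infty$, $H^\infty$ nor the atoms which $H$ induces. So we may work under the following assumption.

\begin{hypothesis}\label{hyp}
$G\le\GL(V)$ is primitive, $\K$ is maximal among the subfields of $\End(V)$ normalised by $G$, $\K^\times\le H\le G$, and $H\sim G$ on $V$.
\end{hypothesis}

Assume this for the rest of the section, and take dimensions and points over $\K$. Put $G^\circ=C_G(\K)$. If $N\trianglelefteq G$ and $N\le G^\circ$, then $N\K^\times$ is homogeneous on $V$, so the algebra $\K[N]$ is simple. Its centre is $\K$, by maximality. Thus $\K[N]$ is a full matrix algebra over $\K$. In particular, $N\le\K^\times$ if $N$ is abelian or has a common eigenvector over $\ov\K$.

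It follows that $F^*(G^\circ)$ is a central product $\K^\times N_1\cdots N_k$, where each $N_i$ is either a non-scalar subgroup $O_r(G^\circ)$ or the product of a $G$-class of components. By the Skolem--Noether theorem, $G$ preserves a decomposition
\[V=W_0\otimes W_1\otimes\dots\otimes W_k,\]
where $N_i$ acts absolutely irreducibly on $W_i$ and trivially on the other factors. For a product $W$ of some of the factors, let $A(W)$ be the group induced by $G$ on $\PP(W)$, let $A_0(W)=A(W)\cap\PGL(W)$, and put $a(W)=\max\{4,\log|A_0(W)|\}$. Considering pure tensors shows that $H\sim G$ on $\PP(W)$.

If $k\ge1$, then the kernel of $G$ on $\PP(W_1)\times\dots\times\PP(W_k)$ centralises $F^*(G^\circ)$, and so is $\K^\times$. If $k=0$, then $G^\circ=\K^\times$, and Galois descent and irreducibility give $\dim V=1$, so that $G\le\GammaL_1(|V|)$.

Let $\ov N_i$ be the image of $N_i$ in $A(W_i)$. If $N_i=O_r(G^\circ)$, then by P.~Hall's theorem it is a central product of scalars and an extraspecial group, so $\ov N_i$ is elementary abelian of order $(\dim W_i)^2$. Otherwise
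\[\ov N_i\cong T^t\qquad\text{and}\qquad W_i=Y_1\otimes\dots\otimes Y_t,\]
where $T$ is simple, and $G$ permutes the factors $Y_j$, which have a common dimension $n$. We call $W_i$ \emph{special} if $t\le4$ and $T$ is alternating or of Lie type in characteristic $p$.

Let $W$ be a product of some of $W_1,\dots,W_k$, and $\ov N$ the product of the corresponding $\ov N_i$. Commutation embeds $C_{\PGL(W)}(\ov N)$ in $\mathrm{Hom}(\ov N,\K^\times)$, which has order at most $|Z(\ov N)|$. Therefore
\begin{equation}\label{selfc}
C_{\PGL(W)}(\ov N)=Z(\ov N).
\end{equation}
It follows that $A(W_i)/\ov N_i$ is solvable when $W_i$ is special.

\begin{lemma}\label{order}
For $i\ge1$ we have $a(W_i)=O(\log^2\dim W_i)$ unless $\ov N_i\cong T^t$ with $T$ alternating or of Lie type in characteristic $p$. The estimate also holds if $|T|$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{selfc}, $|A_0(W_i)|\le|\ov N_i||\Aut(\ov N_i)|$. This suffices if $\ov N_i$ is abelian. Otherwise $\log|T|=O(\log^2n)$, by the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}, and so $a(W_i)=O(t\log^2n+t\log t)=O(\log^2 n^t)$.
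\end{proof}

For $x\in\PGL(W)$ let $\nu(x)$ be the codimension of a largest eigenspace over $\ov\K$ of a preimage of $x$. Triangularising $y$ shows that $\nu(x\otimes y)\ge\nu(x)\dim U$ for $y\in\PGL(U)$.

\begin{lemma}\label{count}
Let $W$ be $V$ or a product of some of $W_1,\dots,W_k$. Put $d=\dim W$, $Q=|\K|=p^f$ and $w=\log|W|$. If $d\ge2$ and $A(W)$ has no regular orbit on $\PP(W)$, then
\begin{equation}\label{sum}
d\sum_xQ^{-\nu(x)}+2f|A_0(W)|Q^{-(d-1)/2}\ge1,
\end{equation}
where $x$ runs over the elements of prime order in $A_0(W)$. Furthermore, $w<4a(W)^2$.
\end{lemma}

\begin{proof}
Every point is fixed by an element $x$ of prime order. If $x\in A_0(W)$, it fixes a proportion at most $dQ^{-\nu(x)}$ of the points. Otherwise, by Hilbert's Theorem 90, its fixed points, if any, are those of a $d$-dimensional space over a proper subfield, and the proportion is at most $2Q^{-(d-1)/2}$. This gives \eqref{sum}.

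Put $a=a(W)$ and let $1\ne x\in A_0(W)$. The normal closure of $x$ in $A(W)$ has no common eigenvector over $\ov\K$. For $W=V$ this was noted above, and otherwise it follows because the normal closure meets $\ov N$ non-trivially, by \eqref{selfc}. As the normal closure is generated by at most $a$ conjugates of $x$, we get $\nu(x)\ge d/a$. So the left side of \eqref{sum} is at most $3w2^{a-w/a}$. If $w\ge4a^2\ge64$, this is at most $3w2^{-3\sqrt w/2}<1$.
\end{proof}

\begin{proposition}\label{regular}
Suppose that $i\ge1$, $|W_i|$ is large and $A(W_i)$ has no regular orbit on $\PP(W_i)$. Then $W_i$ is special and $\log|W_i|=O(\log^2|T|)$. If $T$ is alternating, then the $Y_j$ are fully deleted permutation modules.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{count}. That lemma and Lemma~\ref{order} show that $\ov N_i\cong T^t$ with $T$ alternating or of Lie type in characteristic $p$.

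Suppose that $t\ge5$. We have $|A_0(W_i)|\le t!\,Q^{t(n^2-1)}$ and $t(n^2-1)\le\frac{15}{16}n^{t-1}$. Let $x\in A_0(W_i)$ have prime order $r$. If $x$ normalises some $Y_j$ and acts non-trivially on $\PP(Y_j)$, then $\nu(x)\ge n^{t-1}$. If $x$ has an $r$-cycle on the factors, then on the product of these $r$ factors it is conjugate to the cyclic shift. This permutes a basis in $n+(n^r-n)/r$ cycles, so $\nu(x)\ge(1-1/r)(n^r-n)n^{t-r}$. Hence $\nu(x)\ge n^{t-1}$, unless $n=r=2$ and $x$ is trivial on each factor which it normalises. There are at most $t!\,Q^{3t/2}$ such exceptions, and they have $\nu(x)\ge2^{t-2}$. Therefore the left side of \eqref{sum} is at most $(2d+2f)\,t!\,2^{-u/32}$, where $u=n^{t-1}\log Q\ge\sqrt w$. Since $d,f\le u^2$ and $t\le1+\log u$, this is less than $1$ for large $w$, a contradiction.

So $W_i$ is special, and $w<4a(W_i)^2=O(\log^2|T|)$. In particular $T$ is large. Suppose that $T=\Alt(m)$ and $Y_1$ is not the fully deleted permutation module. Then $n\ge m(m-5)/4$ by \cite[Propositions 5.3.5 and 5.3.6]{KL}. As $n^t\le w=O(m^2\log^2m)$, we have $t=1$. An element $x\in A_0(W_i)\le\Sym(m)$ of prime order which moves $s$ letters has at least $\frac12(m/e)^s/(2^sm^{s/2})\ge m^{s/4}$ conjugates under $T$. By \cite[Theorem 1.1]{LS01}, a normal subset $\mathcal C$ of $T$ with $|\mathcal C|>1$ satisfies $\mathcal C^j=T$ for some $j=O(\log|T|/\log|\mathcal C|)$. Apply this to $\mathcal C=\{y^{-1}z\mid y,z\in x^T\}$. As $T$ is $2$-generated, it lies in a group generated by $O(m/s)$ conjugates of $x$. So $\nu(x)\ge\varepsilon ds/m$ for an absolute $\varepsilon>0$. The left side of \eqref{sum} is now at most
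\[w\sum_{s\ge2}\bigl(m2^{-\varepsilon w/m}\bigr)^s+2w\,m!\,2^{-w/4}.\]
As $m\le\sqrt{5w}$, this is less than $1$, a contradiction.
\end{proof}

\section{Factorisations}\label{sec:fact}

The following statement is read off from \cite[Theorems A and B]{LPS90}, whose notation we use. The known corrections to those tables, collected in \cite[Section 2.2]{GLWX}, concern finitely many groups.

\begin{proposition}\label{LPS}
Let $T$ be a large simple group of Lie type, $T\le A\le\Aut(T)$ and $M$ a maximal subgroup of $A$ not containing $T$. Suppose that $P$ is a proper parabolic subgroup of $T$ with $A=TN_A(P)=MN_A(P)$. Then, up to automorphisms of $T$, the pair $(T,M)$ occurs in Table~\ref{parabolic} and $P$ is one of the maximal parabolic subgroups listed beside it.
\end{proposition}

\begin{table}[h]
\begin{tabular}{clll}
\hline
Row&$T$&Type of $M$&$P$\\
\hline
1&$\PSL_n(q)$, $n\ge2$&$\GL_{n/b}(q^b)$, or $\Sp_n(q)$ ($n\ge4$)&$P_1$, $P_{n-1}$\\
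2&$\mathrm{PSp}_{2m}(q)$, $m\ge2$&$\Sp_{2m/b}(q^b)$, or $\G_2(q)$ ($m=3$, $q$ even)&$P_1$\\
3&$\mathrm P\Omega_{2m}^\epsilon(q)$, $m\ge5$&$\mathrm{GU}_m(q)$, $\epsilon1=(-1)^m$&$P_1$\\
4&$\Omega_7(q)$, $q$ odd&$\G_2(q)$&$P_1$\\
5&$\mathrm{PSU}_{2m}(q)$, $m\ge2$&$\mathrm N_1$&$P_m$\\
6&$\Omega_{2m+1}(q)$, $m\ge3$, any $q$&$\mathrm O_{2m}^-(q)$&$P_m$\\
7&$\mathrm P\Omega_{2m}^+(q)$, $m\ge4$&$\mathrm N_1$ or $\mathrm N_2^-$&$P_{m-1}$, $P_m$\\
\hline
\end{tabular}\vspace{3mm}
\caption{Factorisations with a parabolic factor.}\label{parabolic}
\end{table}

If $n\le3$ in row 1, then $M$ normalises a Singer cycle. Its supplements are controlled by the next lemma.

\begin{lemma}\label{singer}
Let $T=\PSL_n(q)$, where $n\in\{2,3\}$ and $q=p^f$ is large, and let $J\le T$ have index at most $6f(q^n-1)/(q-1)$. Then $J'$ contains a Sylow $p$-subgroup of $T$. If $n=3$, then $J$ contains $P^\infty\cong q^2{:}\SL_2(q)$ for some maximal parabolic subgroup $P$.
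\end{lemma}

\begin{proof}
The non-parabolic maximal subgroups of $T$ have index at least $q^{n-1/2}/2$; see \cite[Tables 8.1--8.4]{BHR}. So either $J=T$ or $J$ has index at most $6f$ in a maximal parabolic subgroup $P$. If $n=3$, then $P^\infty$ has no proper subgroup of index less than $q$, and so lies in $J$. If $n=2$, then $J\cap O_p(P)\ne1$, and $J$ induces on $O_p(P)\cong\GF(q)$ a group of multiplications of order at least $(q-1)/12f>\sqrt q$. This action is irreducible, whence $O_p(P)=[O_p(P),J]\le J'$.
\end{proof}

Let $T$ be a large simple group. We call $J\le T$ \emph{thin} if either $T$ is of Lie type and $J$ lies in a proper parabolic subgroup, or $T=\Alt(m)$ and $J$ stabilises a subset of size between $m/3$ and $2m/3$.

\begin{lemma}\label{thinprime}
For each large non-abelian simple group $T$ there is a prime $r$ such that every thin subgroup $J$ satisfies $|J|_r\,|\Out(T)|_r\,r^{1/(r-1)}\le|T|_r^{1/2}$.
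\end{lemma}

\begin{proof}
It suffices to find an odd prime dividing $|T|$ but none of the numbers $|J||\Out(T)|$. For $\Alt(m)$ take a prime in $(2m/3,m]$. Let $T$ be of Lie type over $\GF(q)$, where $q=s^f$ and $s$ is prime. Let $e$ be largest such that the cyclotomic polynomial $\Phi_e$ occurs in the order formula for $T$. The order formulae of the proper parabolic subgroups involve only $\Phi_j$ with $j<e$. A Zsigmondy prime for $s^{ef}-1$ is congruent to $1$ modulo $ef$ and does not divide $|\Out(T)|$, so it will do. As $T$ is large, such a prime exists unless $T=\PSL_2(q)$ with $q$ a Mersenne prime. In that case take $r=2$; the inequality reads $4\le(q+1)^{1/2}$.
\end{proof}

\section{Alternating groups and groups of Lie type}\label{sec:simple}

In this section $\K$ is a finite field of characteristic $p$, $W$ is a $\K$-space, and $L\le\GL(W)$ is large, quasisimple and absolutely irreducible, with image $T$ in $\PGL(W)$. If $B\le\PGammaL(W)$ normalises $T$, we write $\ov B$ for its image in $\Aut(T)$ and $\widehat B$ for its preimage in $\GammaL(W)$. The centraliser of $T$ in $\PGammaL(W)$ embeds in $\Aut(\K)$ and so is abelian. Hence
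\begin{equation}\label{derived}
(\ov B\cap T)'\le B.
\end{equation}

\begin{lemma}\label{alt}
Let $W$ be the fully deleted permutation module for $L=\Alt(m)$ and let $A=N_{\PGammaL(W)}(T)$. There is a point $z$ such that $\ov{A_z}$ stabilises a subset of size between $m/3$ and $m/2$. If $B\le A$ and $B\sim BT$ on $\PP(W)$, then $T\le B$.
\end{lemma}

\begin{proof}
We have $A=\Sym(m)\times\Aut(\K)$. Put $j=\lfloor m/5\rfloor$ and let $z$ be represented by the vector with $j$ entries $1$, then $j$ entries $-1$, and the rest $0$. The partition of the letters according to the value of the entry depends only on $z$, and is preserved by $A_z$. So the complement of its largest part is an invariant $2j$-set. If $B\sim BT$, then $\ov B$ is transitive on $2j$-sets, and Lemma~\ref{subsets} (ii) and \eqref{derived} give $T\le B$.
\end{proof}

For the rest of the section $T$ is of Lie type in characteristic $p$. We refer to \cite[Section 2.8]{GLS} for its representation theory. A Sylow $p$-subgroup of $T$ fixes a unique point. We call these points \emph{high weight points}; they form one $T$-orbit, and their stabilisers are proper parabolic subgroups.

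Suppose that $T$ is classical, defined over $\GF(q)$, and let $\mathbf L$ be the corresponding simply connected algebraic group. Then $\ov W=W\otimes_\K\ov\K$ is an irreducible $\mathbf L$-module with $q$-restricted high weight $\lambda$. For a parabolic subgroup $P$ of $T$, possibly $T$ itself, let $W(P)$ be the fixed space on $W$ of the $p$-subgroup of $L$ lifting $O_p(P)$. By Smith's theorem \cite{Smith}, $W(P)$ is an absolutely irreducible module for the preimage of $P$. We call the subspaces $W(P)$ the \emph{faces} of $W$. The next lemma expresses the familiar fact that two faces of a weight polytope meet in a face.

\begin{lemma}\label{faces}
If $W(P)\cap W(P')\ne0$, then this intersection is $W(P'')$ for a parabolic subgroup $P''\le P$. In particular, each point lies in a unique smallest face.
\end{lemma}

\begin{proof}
The parabolic subgroups of $\mathbf L$ corresponding to $P$ and $P'$ contain a common maximal $\GF(q)$-split torus, and are the parabolic subgroups $\mathbf P(\mu)$ and $\mathbf P(\mu')$ defined by cocharacters $\mu,\mu'$ of this torus \cite[Section 4]{BT}. Let $\ov W_\mu$ be the sum of the weight spaces of $\ov W$ on whose weights $\mu$ takes its maximum value. It is $\mathbf P(\mu)$-invariant and centralised by the unipotent radical, so it equals $W(P)\otimes\ov\K$ by Smith's theorem. If $\ov W_\mu\cap\ov W_{\mu'}\ne0$, then this intersection is $\ov W_{j\mu+\mu'}$ for every $j\ge1$. Finally, $\mathbf P(j\mu+\mu')$ is defined over $\GF(q)$, and lies in $\mathbf P(\mu)$ once $j$ is big enough.
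\end{proof}

\begin{proposition}\label{lie}
Suppose that $B\le\PGammaL(W)$ normalises but does not contain $T$, and that $B\sim BT$ on $\PP(W)$. Then $(L,\widehat B^\infty,W)$ appears in Table~\ref{main}, with $\K=\GF(q)$. If $\widehat B^\infty=1$, then $\widehat B$ normalises a Singer cycle of $\GL(W)$. If also $B\sim BT$ on the $2$-spaces of $W$, then $\dim W\le3$.
\end{proposition}

\begin{proof}
Put $A=BT$. By \eqref{derived}, $\ov B$ lies in a maximal subgroup $M$ of $\ov A$, and $T\not\le M$. Let $P$ be the stabiliser in $T$ of a high weight point. Then $A=TN_A(P)=BN_A(P)$, so $(T,M,P)$ is in Table~\ref{parabolic}.

Suppose first that $T=\PSL_n(q)$ with $n\le3$ and $q=p^f$. For every point $z$,
\[|T:T\cap\ov{A_z}|\le|M|\le6f(q^n-1)/(q-1).\]
By Lemma~\ref{singer} and \eqref{derived}, $z$ is a high weight point. So $|\PP(W)|=(q^n-1)/(q-1)$. The $p$-part of $|\PP(W)|-1$ is $|\K|$, and therefore $\K=\GF(q)$, $\dim W=n$ and $L=\SL(W)$.

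In all other cases write $P=P_i$, relabelling the Dynkin diagram so that $i=1$ in row 1 and $i=m$ in row 7. Then $\lambda=h\omega_i$ with $0<h<q$. The node $i$ is fixed by the symmetry defining $T$ and by the symmetries induced by $\ov A$. We consider the following proper subsets $J$ of the diagram: the set $\{i\}$ and, in rows 5, 6 and 7 with $m$ at least $3$, $4$ and $5$ respectively, the sets
\[\{m-1,m,m+1\},\qquad\{m-2,m-1,m\},\qquad\{m-3,m-2,m-1,m\}.\]
Let $R_J$ be the standard parabolic subgroup whose Levi factor has diagram $J$, and put $W_J=W(R_J)$. Then $W_J\otimes\ov\K$ is the sum of the weight spaces for weights in $\lambda-\mathbb ZJ$, and is the irreducible module for the Levi factor with high weight $\lambda$. The $T$-orbit of $W_J$ is $A$-invariant.

We claim that $B$ is intransitive on this orbit. Otherwise the stabiliser $R$ of $W_J$ in $T$, a proper parabolic subgroup containing $R_J$, is listed beside $M$ in Table~\ref{parabolic}. As $i\in J$, we have $R\ne P_i$. So $R=P_{n-1}$ in row 1 or $R=P_{m-1}$ in row 7. In both cases $R$ contains a representative of the reflection in the node adjacent to $J$. This reflection moves the lowest weight of $W_J$ out of $\lambda-\mathbb ZJ$, a contradiction.

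If $W_J$ were the smallest face containing some point $z$, then $A_z$ would stabilise $W_J$, and $A=A_zB$ would contradict the claim. So, by Lemma~\ref{faces},
\begin{equation}\label{union}
W_J\text{ is the union of the faces }W(P'')\text{ with }P''<R_J.
\end{equation}

Take $J=\{i\}$. The proper parabolic subgroups of $R_J$ are its $q+1$ Borel subgroups, and their faces are distinct points. So $|\PP(W_J)|=q+1$, which forces $\K=\GF(q)$ and $\dim W_J=2$. The irreducible $\SL_2$-module of high weight $h$ has dimension $2$ only if $h$ is a power of $p$. Thus, up to a field automorphism, $\lambda=\omega_i$. As $\dim W_J=2$, the claim also proves the last assertion of the proposition.

Now take one of the larger sets $J$. Then $W_J$ is the $6$-dimensional module for $\SU_4(q)$, the spin module for $\Spin_7(q)$ or a half-spin module for $\Spin_8^+(q)$. Each carries a non-zero invariant quadratic form. The weights of a face $W(P'')$ with $P''<R_J$ are all positive on some cocharacter of the derived Levi factor, so this face is totally singular. This contradicts \eqref{union}. Hence $m=2$, $3$ and $4$ in rows 5, 6 and 7 respectively, and $L$ is $\Omega_6^-(q)$, $\Spin_7(q)$ or $\Omega_8^+(q)$.

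So $(L,W)$ is as in Table~\ref{main}, and it remains to find $\widehat B^\infty$. In rows 1 and 2, $\widehat B$ is transitive on $W^\#$ and Lemma~\ref{hering} applies. Let $L=\Sp_n(q)$ with $n\ge4$ and $q=p^f$. The natural module for $\SL_e(\F)$, $e\ge3$, is not self-dual over $\GF(p)$, so this group does not occur. If $\widehat B\le\GammaL_1(q^n)$, then $L$ has an irreducible cyclic subgroup of order at least $(q^n-1)/nf^2(q-1)>q^{n/2}+1$, contrary to \cite{Huppert}.

In rows 3 to 7, $\widehat B$ normalises the solvable residual $L_1$ of the preimage of $M\cap T$ in $L$, and $(L,L_1,W)$ is in one of the last four lines of Table~\ref{main}. If $L_1\le\widehat B$, then $\widehat B^\infty=L_1$. Otherwise, since $\widehat B\sim\widehat BL_1$ on $W$, we may apply what has been proved to $L_1$ over the field $\End_{L_1}(W)$. Neither $\SU_m(q)$ on its natural module nor $\G_2(q)$ occurs as a pair $(L,W)$ in Table~\ref{main}. So $L=\Omega_8^+(q)$, $L_1=\Spin_7(q)$, and $\widehat B$ normalises $\SU_4(q)$. One more application gives $\widehat B^\infty=\SU_4(q)$, as in the third line.
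\end{proof}

\section{The proof of Theorem~\ref{B}}\label{sec:B}

Suppose that $G$ acts irreducibly on $V$. Choose a decomposition $V=V_1\oplus\dots\oplus V_s$ preserved by $G$ with $s$ maximal, and a chain
\[G=G_0>G_1>\dots>G_l=N_G(V_1)\]
in which each term is maximal in the previous one. Then $G_l$ induces a primitive linear group on $V_1$. Let $\Gamma_j$ be the $G_j$-orbit of $V_1$, a block for $G$ on $\{V_1,\dots,V_s\}$. For $j\ge1$ let $\Delta_j$ be the $G_{j-1}$-orbit of $\Gamma_j$, on which $G_{j-1}$ is primitive. We call this data a \emph{tower}. An atom $S$ of $G$ has \emph{level $j$} if $S\le G_{j-1}$ and $S\not\le G_j$. It then acts non-trivially on $\Delta_j$, so $|\Delta_j|$ is large if the head of $S$ is large. An atom with no level lies in $G_l$.

\begin{proposition}\label{thinvector}
Let $G\le\GL(V)$ be completely reducible and let $T$ be a large non-abelian simple group. Then there is $v\in V$ such that $\pi(C_G(v))$ is thin for every epimorphism $\pi:G\to T$.
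\end{proposition}

\begin{proof}
By Lemma~\ref{atom}, each $\pi$ determines a unique atom $S_\pi$ with $\pi(S_\pi)=T$, and $S_\pi\trianglelefteq G$. By the same lemma, if $S_\pi\le J\le G$, then $\pi|_J$ factors through every quotient of $J$ in which $S_\pi$ has non-trivial image. It suffices to find, in each irreducible summand of $V$, a vector which works for all $\pi$ such that $S_\pi$ is non-trivial on that summand, and to add these vectors. So fix one summand, call it $V$, and take a tower.

We first choose $v_1\in V_1$. Apply Section~\ref{sec:prim} to the group induced by $G_l$ on $V_1$, and let $v_1=w_0\otimes\dots\otimes w_k\ne0$. For $i\ge1$ take $\langle w_i\rangle$ in a regular orbit of $A(W_i)$ if there is one. Failing that, if $\ov N_i\cong T$, then Proposition~\ref{regular} applies, and we take a high weight point or the point of Lemma~\ref{alt}. The other $w_i$ are arbitrary.

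Suppose that $S_\pi\le G_l$. Being normal in $G$, it is non-trivial on $V_1$, and hence on some $\PP(W_i)$ with $i\ge1$. So $|W_i|$ is large and $\pi|_{G_l}$ factors through $A(W_i)$. If $A(W_i)$ has no regular orbit, then $W_i$ is special and the image of $S_\pi$ is a simple factor of $\ov N_i$. This image is normal, so it equals $\ov N_i$. In either case the choice of $w_i$ shows that
\begin{equation}\label{bottom}
\pi(C_{G_l}(v_1))\text{ is thin whenever }S_\pi\le G_l.
\end{equation}

We may now assume that $l\ge1$. For each $j$ we choose a proper subset $\Sigma_j$ of $\Delta_j$ containing $\Gamma_j$. If possible, take one with trivial stabiliser in $G_{j-1}^{\Delta_j}$. If $G_{j-1}^{\Delta_j}\ge\Alt(\Delta_j)\cong T$, take one of size $\lfloor|\Delta_j|/2\rfloor$. Otherwise take $\Sigma_j=\{\Gamma_j\}$. Let $\Sigma$ consist of $V_1$ and all the summands which belong to a member of some $\Sigma_j\setminus\{\Gamma_j\}$. Choose $v$ with coordinate $v_1$ in $V_1$ and with non-zero coordinates exactly in the members of $\Sigma$. If $G_l$ is intransitive on $V_1^\#$, choose the other coordinates outside $v_1G$.

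For $1\le j<l$, the block $\Gamma_j$ is the only member of $\Delta_j$ which meets $\Sigma$ without being contained in it. By induction $C_G(v)\le G_{l-1}$, and $C_G(v)$ stabilises every $\Sigma_j$. If $S_\pi$ has level $j$, then $\pi|_{G_{j-1}}$ factors through $G_{j-1}^{\Delta_j}$. By Lemma~\ref{subsets} (i), $\Sigma_j$ is of the first or second kind, and so $\pi(C_G(v))$ is thin.

Finally let $S_\pi\le G_l$. By \eqref{bottom} it suffices to show that $C_G(v)\le G_l$. This is clear if $G_l$ is intransitive on $V_1^\#$. Otherwise $T$ is not alternating, by Lemma~\ref{hering}. Then $\Sigma_l$ is of the first or third kind, and its stabiliser in $G_{l-1}$ fixes $V_1$.
\end{proof}

\begin{proposition}\label{cover}
Let $G\le\GL(V)$ be completely reducible and $H\sim G$ on $V$. Let $X/X_0$ be a non-abelian chief factor whose simple direct factors are large. If $H$ induces each of the atoms corresponding to these factors, then $H$ covers $X/X_0$. In particular, a large component of $G$ which is induced by $H$ lies in $H$.
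\end{proposition}

\begin{proof}
Suppose that $H$ does not cover $X/X_0$, and let $T$ be a simple direct factor. Choose a maximal subgroup $M$ of $G^*=HX$ containing $HX_0$, and use bars for images in the primitive action on the set $\Omega$ of cosets of $M$. Then $\ov X\ne1$, so the socle of $\ov{G^*}$ is $N\cong T^k$ for some $k$.

We claim that $|\Omega|=|T|^e$ with $e\ge k/2$. If there are two minimal normal subgroups, then both are regular and $e=k/2$. Otherwise $N=\ov X$, and $\ov M$ is transitive on the simple factors. By hypothesis, the projection of $\ov M\cap N$ to each factor is normal in that factor. So $\ov M\cap N$ is trivial or is a product of disjoint full diagonal subgroups of equal length at least $2$. The claim follows.

The preimage of $N$ is normal in $G^*$ and so is completely reducible. Applying Proposition~\ref{thinvector} to it, we find $v$ such that, with $J=\ov{C_{G^*}(v)}$, all $k$ projections of $J\cap N$ are thin. Now $J/(J\cap N)$ embeds in $\Out(T)\wr\Sym(k)$, and $(k!)_r<r^{k/(r-1)}$ for every prime $r$. With $r$ as in Lemma~\ref{thinprime} we obtain $|J|_r<|T|_r^{k/2}\le|\Omega|_r$. But $G^*=C_{G^*}(v)M$, so $J$ is transitive on $\Omega$, a contradiction.

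For the last statement let $S$ be the component and $E=\langle S^H\rangle$. Then $H$ covers the chief factor $E/Z(E)$ of $HE$. So $E=(H\cap E)Z(E)$, and $E=E'\le H$.
\end{proof}

\begin{lemma}\label{primatom}
Assume Hypothesis~\ref{hyp}, and let $S$ be an atom with large head which $H$ does not induce. Then $S$ is a component of Lie type in characteristic $p$. Write $V=Y\otimes U$, where $S$ is absolutely irreducible on $Y$ and trivial on $U$. Then the group $B$ induced by $N_H(S)$ on $\PP(Y)$ satisfies the hypotheses of Proposition~\ref{lie}.
\end{lemma}

\begin{proof}
The atom $S$ acts non-trivially on some $\PP(W_i)$ with $i\ge1$, and $|W_i|$ is large. By Lemma~\ref{atom}, $H$ does not map onto $A(W_i)$, so this group has no regular orbit. By Proposition~\ref{regular}, $W_i$ is special. Hence the image of $S$ is a simple factor $T$ of $\ov N_i$, and by Lemma~\ref{atom} $S$ is the corresponding component. Considering pure tensors, $H\sim G$ on $\PP(Y_1)\times\dots\times\PP(Y_t)$. So $B\sim BT$ on $\PP(Y)$ by Lemma~\ref{product}, while $T\not\le B$. By Proposition~\ref{regular} and Lemma~\ref{alt}, $T$ is not alternating.
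\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $H$ does not cover $X/X_0$. By Proposition~\ref{cover} there is an atom $S$ which satisfies (i) and is not induced by $H$. Take a tower in any irreducible summand of $V$.

Suppose that $S$ has level $j$. For a non-empty subset of $\Delta_j$, consider a vector whose non-zero coordinates lie exactly in the union of the subset. As $\Gamma_{j-1}$ is a block, these vectors show that $H\cap G_{j-1}\sim G_{j-1}$ on the subsets of $\Delta_j$. By Lemma~\ref{subsets}, the group induced by $H\cap G_{j-1}$ on $\Delta_j$ equals $G_{j-1}^{\Delta_j}$ or contains $\Alt(\Delta_j)$. It therefore contains the image of $S$, and $H$ induces $S$ by Lemma~\ref{atom}, a contradiction.

So $S\le G_l$. Since $H\cap G_l\sim G_l$ on $V_1$, Lemma~\ref{primatom} shows that $S^{V_1}$ is trivial or quasisimple. This holds for each choice of $V_1$ in each summand. So the maximal normal subgroup of $S$ is central, and $S$ is a component.

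Let $B^*$ be the group of automorphisms of $T=S/Z(S)$ induced by $N_H(S)$. Then $(B^*)^\infty<T$. Let $D$ be the solvable residual of the preimage of $(B^*)^\infty$ in $S$, so that $(H\cap S)^\infty\le D$. If $S^{V_1}\ne1$, take $Y$ and $B$ as in Lemma~\ref{primatom}. The group $B(B^*)^\infty$ also satisfies the hypotheses of Proposition~\ref{lie}, as its image in $\Aut(T)$ lies in $B^*$, and its solvable residual is $(B^*)^\infty$. Hence $(S^Y,D^Y,Y)$ is in Table~\ref{main}. In particular $Y$ is irreducible over $\GF(p)$, so every module $W$ in (ii) is isomorphic to one of these modules $Y$.

It remains to show that $D\le H$. By Table~\ref{main}, $D$ is trivial or is large and quasisimple. In the second case it is a component of $H\langle D^H\rangle$ which is induced by $H$, and Proposition~\ref{cover} applies.
\end{proof}

\section{The proof of Theorem~\ref{A}: part 1}\label{sec:A1}

The \emph{support} in $Y$ of $v\in Y\otimes U$ is the smallest subspace $Y_0$ such that $v\in Y_0\otimes U$. If $U_0$ is the support in $U$, then $v$ defines an isomorphism $Y_0^*\to U_0$. The common dimension is the \emph{rank} of $v$.

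\begin{proposition}\label{missing}
Assume Hypothesis~\ref{hyp} and that $G$ has a large component $S\not\le H$. Then Theorem~\ref{A} (i) or (ii) holds. If $H^\infty=1$, then $H\le\GammaL_1(|V|)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{cover}, $H$ does not induce $S$. Take $V=Y\otimes U$ and $B$ as in Lemma~\ref{primatom}, and put $T=S/Z(S)$ and $n=\dim Y$. Proposition~\ref{lie} applies, and $\K=\GF(q)$ with $q=p^f$. If $\dim U=1$, then $G^\infty=S$ and $H=\widehat B$, and we are done. So assume that $\dim U\ge2$.

Let $S=S_1,\dots,S_t$ be the $H$-conjugates of $S$. The group $G^*=HS_1\cdots S_t$ preserves a decomposition $V=Y_1\otimes\dots\otimes Y_t\otimes U'$ with $Y_1=Y$. Any $t$-tuple of $2$-spaces of $Y_1,\dots,Y_t$ is the tuple of supports of a sum of two pure tensors. Hence $H\sim G^*$ on such tuples, and Lemma~\ref{product} gives $B\sim BT$ on the $2$-spaces of $Y$. By Proposition~\ref{lie}, $n\le3$, $S=\SL(Y)$ and $\widehat B$ normalises a Singer cycle. In particular $q$ is large and $|B|\le nf(q^n-1)/(q-1)$.

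Suppose that $t\ge2$. Let $y\in Y_1\otimes Y_2$ have rank $n$, and let $v$ be the product of $y$ with a non-zero pure tensor in the other factors. An element of $H$ taking $v$ into $vS$ stabilises $\{Y_1,Y_2\}$. The stabiliser of this pair in $H$ induces on $\PP(Y_1\otimes Y_2)$ a group of order at most $2|B|^2<|T|$. But the $S$-orbit of $\langle y\rangle$ has length $|T|$, a contradiction. Hence $t=1$.

Let $\Lambda$ be the group induced on $\PP(U)$ by $H$, and so by $G^*=HS$. It is irreducible. Let $U_0\le U$ with $2\le\dim U_0\le n$, and choose $v$ with supports $Y_0\le Y$ and $U_0$. The image $J$ of $C_{G^*}(v)$ in $BT$ satisfies $BT=JB$, so Lemma~\ref{singer} applies to $J\cap T$. If $n=3$ and $\dim U_0=2$, the parabolic subgroup in that lemma must be the stabiliser of $Y_0$. Transporting the action of $C_{G^*}(v)$ along $Y_0^*\to U_0$, we obtain:
\begin{itemize}
\item[(a)] if $\dim U_0=2$, then the derived group of $\Lambda_{U_0}$ induces on $\PP(U_0)$ a group containing a Sylow $p$-subgroup of $\PSL_2(q)$;
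\item[(b)] if $\dim U_0=n=3$, then $\Lambda_{U_0}$ induces a non-solvable group on $\PP(U_0)$.
\end{itemize}

We claim that $\Lambda$ is transitive on $\PP(U)$. By (a), at least $q$ of the $q+1$ points of any line lie in one orbit. Put $\delta=(q-1)/(q+1)$. In any subspace, a proportion at least $\delta$ of the pairs of distinct points lie in a common orbit, and so some orbit has density at least $\delta$ in the subspace. Let $O$ be any orbit. Choose a basis $u_1,u_2,\dots$ of $U$ spanning points of $O$, and put $U_j=\langle u_1,\dots,u_j\rangle$. Suppose that $O$ has density at least $\delta$ in $\PP(U_j)$, as it does for $j=1$. Each line joining $\langle u_{j+1}\rangle$ to a point of $O\cap\PP(U_j)$ has at least $q$ points in $O$. As $|\PP(U_{j+1})|\le(q+1)|\PP(U_j)|$, the density of $O$ in $\PP(U_{j+1})$ is at least $\delta^2>1-\delta$. So $O$ is the orbit of density at least $\delta$ there. By induction every orbit has density greater than $1/2$ in $\PP(U)$, which proves the claim.

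Apply Lemma~\ref{hering} to $\widehat\Lambda\le\GammaL(U)$. If $\F\ne\K$, choose a $2$-space $U_0$ inside a $1$-dimensional $\F$-subspace. The derived group of $\GammaL_1(\F)$ has order prime to $p$, which contradicts (a). So $\F=\K$. As $B$ is solvable, $H^\infty$ acts trivially on $\PP(Y)$ and is $\SL(U)$, $\Sp(U)$ or $\G_2(q)$.

Suppose that $H^\infty=\G_2(q)$. Then $\Lambda$ preserves a symplectic form up to scalars and field automorphisms, and a generalised hexagon on $\PP(U)$. The points collinear with a point $x$ in the hexagon form a totally isotropic $3$-space $E_x$. Choose points $y\le E_x$ and $z\le x^\perp$ with $y\not\perp z$, and put $U_0=x+y+z$. Then $\Lambda_{U_0}$ fixes the radical $x$ of $U_0$, and hence $U_0\cap E_x=x+y$. So it induces a solvable group on $\PP(U_0)$, and (b) gives $n=2$.

Finally, $N_G(S)$ acts on $\PP(U)$. By Lemma~\ref{hering}, $N_G(S)^\infty=S\circ L$, where $L\ge H^\infty$ is $\SL(U)$, $\Sp(U)$ or $\G_2(q)$. We have $H\sim N_G(S)$ on the points and $2$-spaces of $U$. If $L\ne H^\infty$, then Proposition~\ref{lie} gives $\dim U\le3$, and so $H^\infty=\SL(U)$, which is absurd. Thus $L=H^\infty$. Every conjugate of $S$ is a component of $N_G(S)$, so $|G:N_G(S)|\le2$ and $G^\infty=S\circ H^\infty$.
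\end{proof}

\begin{lemma}\label{examples}
For large $G^\infty$, each pair $(G^\infty,H^\infty)$ in Theorem~\ref{A} (i) and (ii) arises from an immutable triple.
\end{lemma}

\begin{proof}
The triples in Table~\ref{main} are well known \cite{L87,L96}. If $D=1$, take a Singer cycle in $\GL_n(q)$. Otherwise take $G=L$ and $H=D$. In the first two lines $D$ is transitive on $W^\#$. In the others it is transitive on the non-zero vectors of each given norm. For $\SU_m(q)$ this is Witt's lemma, and the result for $\Spin_7(q)\ge\SU_4(q)$ follows. For $\G_2(q)$ it is a standard property of the octonions of trace zero.

For (ii) let $Z$ be $\GL(U)$, $\mathrm{GSp}(U)$ or $\GF(q)^\times\times\G_2(q)$. Put $n=\dim Y$, $G=\GL(Y)\circ Z$ and $H=\GL_1(q^n)\circ Z$. The stabiliser in $Z$ of a subspace $U_0$ of dimension at most $2$ induces $\GL(U_0)$. For $\G_2(q)$ this holds because the group is distance-transitive on its hexagon and all pairs of points of a projective line are at the same distance, so that the stabiliser of the line is $2$-transitive on it. Also $\GL_1(q^n)$ is transitive on the subspaces of $Y$ of each dimension. So for both $G$ and $H$ the orbit of a tensor is determined by the $Z$-orbit of its support in $U$, except perhaps when the rank is $3$ and $Z=\mathrm{GSp}(U)$. In that case, by Witt's lemma, the $Z$-orbit of the tensor is determined by the alternating form which it induces on $Y^*$, up to scalars. A non-zero form is determined up to scalars by its radical, and $\GL_1(q^n)$ is transitive on $\PP(Y^*)$.
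\end{proof}

\section{The proof of Theorem~\ref{A}: small tensor factors}\label{sec:A2}

Fix $b$ such that Proposition~\ref{missing} holds for all components whose simple quotient has order greater than $b$. Until the final proofs we assume Hypothesis~\ref{hyp}, that $H$ contains all such components, and that $G^\infty\ne H^\infty$. Let $I$ be the set of those $i$ for which $W_i$ is special with $|T|>b$, and let $U$ be the product of the $W_i$ with $i\ge1$ and $i\notin I$.

\begin{lemma}\label{Ubounded}
The stabiliser of every vector of $V$ acts non-trivially on $\PP(U)$, and $|U|$ is bounded.
\end{lemma}

\begin{proof}
Let $C$ be the kernel of $G$ on $\PP(U)$. As $A(W_i)/\ov N_i$ is solvable for $i\in I$, we have $G^\infty\cap C\le\K^\times\prod_{i\in I}N_i\le H$. If $C_G(v)\le C$ for some $v$, then $G=HC$, and so $G^\infty=H^\infty(G^\infty\cap C)\le H$, a contradiction.

In particular $d=\dim U\ge2$ and $A(U)$ has no regular orbit. So $A(W_i)$ has no regular orbit for some factor $W_i$ of $U$. By Proposition~\ref{regular}, $|W_i|$ is bounded, and hence so is $|\K|$. Each factor of $U$ either satisfies the estimate of Lemma~\ref{order}, or has $t\ge5$ and $a(W_i)=O(tn^2+t\log t)=O(d^{2/5}\log d)$. There are at most $\log d$ factors, so $a(U)=O(d^{2/5}\log^2d)$. Since $d\le\log|U|<4a(U)^2$ by Lemma~\ref{count}, $d$ is bounded.
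\end{proof}

Put $\kappa=2^{|U|}$. Let $W$ be a product of some of the $W_i$ with $i\in I\cup\{0\}$. A \emph{rank function} on $W$ is a $G$-invariant function $\rho$ on $\PP(W)$ for which there are linearly independent $w_1,\dots,w_\kappa\in W$ such that $\rho(\langle\sum\alpha_jw_j\rangle)$ is the number of non-zero $\alpha_j$, for every non-zero combination.

\begin{lemma}\label{norank}
We have $|W|\le|U|^3|A(W)|$, and $W$ has no rank function.
\end{lemma}

\begin{proof}
Let $0\ne v\in U\otimes W$, and write $\phi(v)\in W$ for its contraction with $\phi\in U^*$. Tensoring $v$ with a non-zero vector in the remaining factors and using Lemma~\ref{Ubounded}, we find an element of $G$ which fixes $\langle v\rangle$ and moves a hyperplane of $U$. So there are linearly independent $\phi,\psi\in U^*$ such that the subspaces $\langle\phi(v)\rangle$ and $\langle\psi(v)\rangle$ of $W$ are in the same $G$-orbit. This holds trivially for $v=0$.

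For fixed $\phi,\psi$ and uniformly random $v$, the vectors $\phi(v)$ and $\psi(v)$ are independent and uniform in $W$. So the event just described has probability at most $|\K||A(W)|/|W|$. Summing over fewer than $|U|^2$ pairs gives the inequality.

Given a rank function, take $v=\sum u_j\otimes w_j$, where the points of $\PP(U)$ occur among the $\langle u_j\rangle$ with multiplicities $1,2,4,\dots$, and the remaining $u_j$ are zero. For $\phi\ne0$, the binary expansion of $\rho(\langle\phi(v)\rangle)$ lists the points outside $\ker\phi$. This contradicts the first paragraph.
\end{proof}

\begin{lemma}\label{natural}
At most one factor $W_i$ with $i\in I$ is large. For such a factor, $N_i$ is a quasisimple classical group over a field of bounded order, and $W_i$ is its natural module with scalars extended to $\K$.
\end{lemma}

\begin{proof}
Tensor rank is a rank function on a product of two spaces of dimension at least $\kappa$ which $G$ preserves or interchanges. As $|\K|$ is bounded, the first assertion follows. Let $W=W_i=Y_1\otimes\dots\otimes Y_t$ be large. By Lemma~\ref{norank}, $n^t=O(\log|T|)$, while $\log|T|=O(n^2)$. So $t\le2$, and tensor rank excludes $t=2$. Hence $t=1$ and $\dim W=O(\log|T|)$.

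If $T=\Alt(m)$, then $W$ is the fully deleted permutation module by \cite[Propositions 5.3.5 and 5.3.6]{KL}. Let $2\rho$ be the least number of non-zero entries in a vector representing the point. The images of the vectors $e_{2j-1}-e_{2j}$ show that $\rho$ is a rank function, a contradiction.

So $T$ is of Lie type, of untwisted rank $\ell$ over $\GF(p^f)$ say. Write $|\K|=p^{f_0}$. As $W$ is realised over $\K$, \cite[Proposition 5.4.6 and Remark 5.4.7]{KL} gives $\dim W\ge\max\{2,\ell\}^{f/f_0}$. Since $\dim W=O(f\ell^2)$, it follows that $f$ is bounded. So $T$ is classical of large rank $\ell$, and $\dim W=O(\ell^2)$. Let $Y$ be the natural module over $\ov\K$, where in characteristic $2$ we regard type $B$ as type $C$.

Suppose that $W$ is not natural. By \cite[Theorem 5.1]{Lubeck}, the non-trivial restricted modules of dimension at most $\ell^3/8$ have, up to duality, high weight $\omega_1$, $\omega_2$, $2\omega_1$ or, in type $A$, $\omega_1+\omega_\ell$. Together with Steinberg's tensor product theorem this shows that, up to automorphisms,
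\[W\otimes\ov\K=Z_1/Z_0\quad\text{with}\quad Z_0\le Z_1\le Y\otimes Y',\]
where $Y'$ is a Frobenius twist of $Y$ or $Y^*$, and $Z_0$ is zero or is spanned by an invariant tensor of rank $\dim Y$. The high weight vectors are represented by tensors of rank $\rho_0$, where $\rho_0=2$ for $\omega_2$ and $\rho_0=1$ otherwise.

Let $\rho(\langle w\rangle)$ be the least number of high weight points of $W$ whose span contains $w$. This is $G$-invariant. As $\ell$ is large, there are Weyl group conjugates $w_1,\dots,w_\kappa$ of a high weight vector which are represented by tensors involving disjoint sets of basis vectors. A combination of these with $s$ non-zero coefficients is represented by a tensor of rank $\rho_0s$. Were it a sum of fewer than $s$ high weight vectors, it would also be represented by a tensor of smaller rank. The difference would be a non-zero element of $Z_0$ of rank less than $4\kappa<\dim Y$, which is impossible. So $\rho$ is a rank function, contrary to Lemma~\ref{norank}.
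\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $G^\infty\ne H^\infty$. The conclusions for $(G\K^\times,H\K^\times)$ imply those for $(G,H)$, so we may assume Hypothesis~\ref{hyp}. By Proposition~\ref{missing} we may also make the assumptions of this section.

Let $L=N_i\le H$ if there is a large factor $W_i$ as in Lemma~\ref{natural}, and $L=1$ otherwise. In the first case $|A(W_i):\ov N_i|$ is bounded, because the fields are. Let $W$ be the product of $W_0$ and the remaining factors indexed by $I$. Say there are $s$ of these; each has bounded order. As $G/\K^\times$ embeds in $A(U)\times\prod_{i\in I}A(W_i)$, we have $\log|G:L|=O(s+1)$. Since $L$ acts trivially on $\PP(W)$, Lemma~\ref{norank} gives
\[2^s\le\log|W|=O(s+1).\]
Therefore $s$, $|W|$ and $|G:L|$ are bounded, and so is $|U\otimes W|$. As $|V|$ is large, $L\ne1$ and (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
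The group $G$ is primitive and has no regular orbit on $V$. Pass to $G\K^\times$ and $H\K^\times$. If $k=0$, then $H\le\GammaL_1(|V|)$. Otherwise $\dim V\ge2$ and $A(V)$ has no regular orbit on $\PP(V)$, so $\log|V|<4a(V)^2$. Since $|V|$ is large and $a(V)\le\sum_{i\ge1}a(W_i)$, Lemma~\ref{order} shows that $G$ has a component $S$ whose simple quotient has order greater than $b$ and is alternating or of Lie type in characteristic $p$. If $S\le H^\infty$, then it is a component of $H$. If not, Proposition~\ref{missing} shows that $H\le\GammaL_1(|V|)$ or that $H^\infty$ is quasisimple of Lie type in characteristic $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closure}]
By \cite[Theorem 2]{PS}, a primitive group and its $2$-closure have the same socle unless the group is $2$-transitive, is almost simple, or preserves a non-trivial product decomposition. So $X^{(2)}=V{:}G$ with $G\le\GL(V)$, and $H\sim G$ on $V$. A direct sum decomposition of $V$ preserved by $H$ is a product decomposition preserved by $X$, so $H$ and $G$ are primitive linear groups. If $G\ne H$, apply Theorem~\ref{A} and Corollary~\ref{exact}.
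\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A. Borel and J. Tits, Groupes r\'eductifs, \emph{Publ. Math. IH\'ES} 27 (1965), 55--150.
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.
\bibitem{CNS} P. J. Cameron, P. M. Neumann and J. Saxl, On groups with no regular orbits on the set of subsets, \emph{Arch. Math.} 43 (1984), 295--296.
\bibitem{FOS} J. B. Fawcett, E. A. O'Brien and J. Saxl, Regular orbits of symmetric and alternating groups, \emph{J. Algebra} 458 (2016), 21--52.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.
\bibitem{GLWX} R. M. Guralnick, C. H. Li, L. Wang and B. Xia, Factorizations of almost simple groups with applications, arXiv:2402.18373.
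\bibitem{HLS} J. I. Hall, M. W. Liebeck and G. M. Seitz, Generators for finite simple groups, with applications to linear groups, \emph{Quart. J. Math.} 43 (1992), 441--458.
\bibitem{Hering} C. Hering, Transitive linear groups and linear groups which contain irreducible subgroups of prime order, II, \emph{J. Algebra} 93 (1985), 151--164.
\bibitem{Huppert} B. Huppert, Singer-Zyklen in klassischen Gruppen, \emph{Math. Z.} 117 (1970), 141--150.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{Lee} M. Lee, Regular orbits of quasisimple linear groups I, arXiv:1911.05785.
\bibitem{L87} M. W. Liebeck, The affine permutation groups of rank three, \emph{Proc. London Math. Soc.} 54 (1987), 477--516.
\bibitem{L96} M. W. Liebeck, Characterization of classical groups by orbit sizes on the natural module, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2961--2966.
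\bibitem{LPS88} M. W. Liebeck, C. E. Praeger and J. Saxl, On the $2$-closures of finite permutation groups, \emph{J. London Math. Soc.} 37 (1988), 241--252.
\bibitem{LPS90} M. W. Liebeck, C. E. Praeger and J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} 86 (1990), no. 432.
\bibitem{LS01} M. W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, \emph{Ann. of Math.} 154 (2001), 383--406.
\bibitem{LS02} M. W. Liebeck and A. Shalev, Bases of primitive linear groups, \emph{J. Algebra} 252 (2002), 95--113.
\bibitem{LW} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, \emph{Math. Z.} 90 (1965), 393--403.
\bibitem{Lubeck} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.
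\bibitem{OPVV} E. A. O'Brien, I. Ponomarenko, A. V. Vasil'ev and E. Vdovin, The $3$-closure of a solvable permutation group is solvable, \emph{J. Algebra} 607 (2022), 618--637.
\bibitem{PR} C. Parker and B. G. Rodrigues, Quasisimple groups with a proper subgroup having the same vector orbits in characteristic $2$, arXiv:2606.00589.
\bibitem{PSV} I. Ponomarenko, S. V. Skresanov and A. V. Vasil'ev, Closures of permutation groups with restricted nonabelian composition factors, arXiv:2406.03780.
\bibitem{PS} C. E. Praeger and J. Saxl, Closures of finite primitive permutation groups, \emph{Bull. London Math. Soc.} 24 (1992), 251--258.
\bibitem{PSch} C. E. Praeger and C. Schneider, Embedding permutation groups into wreath products in product action, \emph{J. Aust. Math. Soc.} 92 (2012), 127--136.
\bibitem{Skresanov} S. V. Skresanov, On $2$-closures of rank $3$ groups, arXiv:2007.14696.
\bibitem{Smith} S. D. Smith, Irreducible modules and parabolic subgroups, \emph{J. Algebra} 75 (1982), 286--289.
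\bibitem{Wielandt} H. Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, \emph{Math. Z.} 45 (1939), 209--244.
\bibitem{XGLP} J. Xu, M. Giudici, C. H. Li and C. E. Praeger, Invariant relations and Aschbacher classes of finite linear groups, \emph{Electron. J. Combin.} 18 (2011), Paper 225.
\end{thebibliography}

\end{document}
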